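\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\dd}{\mathfrak d}

\title{The complexity threshold for codings of nilsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how slowly the complexity function of a coding of an affine nilsystem can grow. Let $\alpha$ be badly approximable or Lebesgue typical, and let $g$ be nondecreasing. The map $(x,y)\mapsto(x+\alpha,y+x+\beta)$ is conjugate to an exchange of pieces of complexity $O(ng(n))$ if and only if $\sum 1/(ng(n))$ converges. The pieces can be taken bounded if and only if $\sum 1/(n\sqrt{g(n)})$ converges. This second condition also decides whether the map is a topological factor of a subshift of complexity $O(ng(n))$. The critical growths are therefore $n\log n$ and $n\log^2 n$. We give the corresponding criteria in every dimension, and we prove that the two lower bounds hold for every ergodic nilsystem other than a rotation.
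\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Pour presque tout angle, et pour tout angle de type constant, nous caract\'erisons par la convergence d'une s\'erie les croissances possibles de la complexit\'e des codages d'un nilsyst\`eme affine. En dimension deux, le seuil est $n\log n$ pour les codages mesurables, et $n\log^2 n$ pour les codages continus ou \`a morceaux born\'es. Ces deux minorations valent pour tout nilsyst\`eme ergodique qui n'est pas une rotation.
\end{abstract}

\section{Introduction}

How many words are needed to describe the orbits of a dynamical system? For an irrational rotation of the circle, the Sturmian coding uses $n+1$ words of length $n$, and no coding uses fewer. This paper is about \emph{nilsystems}, and above all the \emph{affine} ones such as $(x,y)\mapsto(x+\alpha,y+x+\beta)$, whose orbits carry the polynomial sequences modulo $1$.

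J.-F. Bertazzon \cite{Ber} studied the codings that come from exchanges of pieces. For an ergodic translation of the two-torus he proved that their complexity is at least $2n+1$. This bound is attained for almost every translation \cite{BST,FN}. For the nilsystem
\[
T_\phi(x,y)=\big(x+1/\phi^2,\;y+x-1/(2\phi^3)\big),\qquad\phi=(1+\sqrt5)/2,
\]
he found a different behaviour. For each $M$, some exchange has complexity $n+1$ for all $n\le M$, but these exchanges do not converge to an exchange of bounded pieces. His work leaves open how slowly the complexity of one fixed exchange can grow, and whether bounded pieces cost more than unbounded ones.

The polygonal coding of P. Arnoux and C. Mauduit \cite{AM} has cubic complexity in dimension two, and B. Adamczewski and J. Konieczny \cite{AK} give polynomial bounds for all codings by generalised polynomials. In the other direction, B. Host, B. Kra and A. Maass \cite{HKM} showed that the minimal $(\varepsilon,n)$-spanning sets of a nilsystem have size of order $n^c$, for an explicit integer $c$, with a constant that tends to infinity as $\varepsilon\to0$. Hence $p(n)/n^c\to\infty$ for any subshift that factors continuously onto the system. They also showed that a system of finite spectral multiplicity has no measurable nilfactor other than rotations. They asked \cite[Question 2]{HKM} for a subshift of least possible complexity having a given nilsystem as a factor.

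We answer these questions for affine nilsystems, in every dimension and for almost every angle. The answer is a convergence test. For $T_\phi$ it says that no exchange has complexity $O(n\log n)$, while for each $\varepsilon>0$ some exchange has complexity $O(n(\log n)^{1+\varepsilon})$. With bounded pieces, $O(n\log^2n)$ is impossible and $O(n(\log n)^{2+\varepsilon})$ is possible. The logarithms do not appear in the count of spanning sets, nor in the measure-theoretic complexity and slow entropy of \cite{Fer,KT}, which look at one scale at a time.

The reason for them is as follows. In dimension two, a coding with $n/\Delta^2$ words of length $n$ has to make a new error of size $\Delta$ on the last coordinate at the time scale $n$. The errors made at the different dyadic scales accumulate. They must be square summable if the coding is measurable, and summable if it is continuous or has bounded pieces. We first prove that these errors cannot be avoided, and then construct codings that make no others.

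\section{Main results and notation}\label{se:res}

We write $\T=\R/\Z$ and $e(y)=\exp(2\pi iy)$. Fix $d\ge2$, an irrational $\alpha\in(0,1)$ and real numbers $\beta_2,\dots,\beta_d$. Put
\[
T(x_1,\dots,x_d)=(x_1+\alpha,\ x_2+x_1+\beta_2,\ \dots,\ x_d+x_{d-1}+\beta_d),\qquad c=\frac{d(d-1)}2 .
\]
The letter $T$ also denotes the induced map of $\T^d$, which is minimal and uniquely ergodic \cite{Fur}. The linear part of $T$ is denoted by $A$.

Following \cite{Ber}, an \emph{exchange of pieces} adapted to $T$ consists of a measurable fundamental domain $D\subset\R^d$ for $\Z^d$, a finite measurable partition $(D_i)$ of $D$, and integer vectors $\mathbf n_i$ such that the map $R$, equal to $T-\mathbf n_i$ on $D_i$, sends $D$ to itself. Null sets are ignored. The exchange is \emph{conjugate} to $T$ if almost every point is determined by the sequence of pieces that its forward orbit visits. Its complexity $p(n)$ is the number of itineraries of length $n$ that have positive measure. The pieces need not be bounded.

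Section \ref{se:pr1} is devoted to the lower bounds. They need no arithmetic assumption.

\begin{theorem}\label{th:1}
Let $Y$ be a subshift of complexity $p$, and let $X$ be an ergodic nilsystem that is not a rotation.
\begin{enumerate}[1)]
\item If $X$ is a measurable factor of $Y$, then $\sum_n 1/p(n)<\infty$. If $X$ is a topological factor of $Y$, then $\sum_n1/\sqrt{np(n)}<\infty$.
\item If $X=(\T^d,T)$, then
\[
\sum_{n\ge1}\frac1n\Big(\frac{n^c}{p(n)}\Big)^{\kappa/d}<\infty ,
\]
with $\kappa=2$ for a measurable factor and $\kappa=1$ for a topological factor. The value $\kappa=1$ also applies when $Y$ is the subshift of an exchange of bounded pieces conjugate to $T$.
\end{enumerate}
\end{theorem}

In Section \ref{se:pr2} we show that these bounds are exact. We assume there that the partial quotients $a_i$ of $\alpha$ satisfy
\begin{equation}\label{eq:arith}
\sup_{N\ge1}\frac1N\sum_{i=1}^N\sqrt{a_i}<\infty .
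\end{equation}
This holds when the $a_i$ are bounded, as for $T_\phi$. It also holds for almost every $\alpha$, by the ergodic theorem for the Gauss map.

\begin{theorem}\label{th:2}
Assume \eqref{eq:arith}, and let $g$ be a positive nondecreasing function.
\begin{enumerate}[1)]
\item The following are equivalent:
\begin{enumerate}[a)]
\item $T$ is conjugate to an exchange of pieces of complexity $O(n^cg(n))$;
\item $T$ is a measurable factor of a subshift of complexity $O(n^cg(n))$;
\item $\sum_n n^{-1}g(n)^{-2/d}<\infty$.
\end{enumerate}
\item The following are equivalent:
\begin{enumerate}[a)]
\item $T$ is conjugate to an exchange of bounded pieces of complexity $O(n^cg(n))$;
\item $T$ is a topological factor of a minimal subshift of complexity $O(n^cg(n))$;
\item $\sum_n n^{-1}g(n)^{-1/d}<\infty$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The two critical growths are thus $n^c(\log n)^{d/2}$ and $n^c(\log n)^d$.

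The factors $Z_s$ that govern multiple ergodic averages are inverse limits of nilsystems, and $Z_1$ is the Kronecker factor \cite{HK}. The two theorems, the second with $d=2$, therefore give the complexity at which higher order structure first appears.

\begin{corollary}
If a subshift satisfies $\sum1/p(n)=\infty$, then $Z_s=Z_1$ for every $s\ge1$ and every ergodic measure. If $g$ is positive and nondecreasing and $\sum1/(ng(n))<\infty$, then some subshift of complexity $O(ng(n))$ has an ergodic measure with $Z_2\ne Z_1$.
\end{corollary}

The proofs borrow some general devices. The choice of a scale at which a conditional entropy hardly changes is familiar from \cite{HS,Tao}, and the local correction of polynomials comes from \cite{RS}. Our construction combines unbiased random rounding \cite{RT}, an interpolation modelled on L\'evy's construction of Brownian motion, and a monotone coupling started further and further away, as in \cite{PW}.

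\section{Symbolic objects}\label{se:os}

A \emph{subshift} is a closed shift-invariant set $Y$ of two-sided sequences on a finite alphabet. Its \emph{complexity} $p(n)$ is the number of words of length $n$ that occur in $Y$. A system is a \emph{measurable factor} of $Y$ if it is a factor of $(Y,\lambda)$ for some invariant probability $\lambda$. The subshift of an exchange of pieces is the support of the law of the two-sided itinerary. It has the same complexity as the exchange.

A \emph{nilsystem} is a translation $T\colon x\mapsto\tau x$ of $X=G/\Gamma$, where $G$ is a nilpotent Lie group and $\Gamma$ is discrete and cocompact. It preserves the Haar measure $\mu$. If it is ergodic, it is minimal and uniquely ergodic. We call it \emph{sheared} if $X$ carries a continuous flow $(g_t)_{t\in\R}$ and a free continuous circle action $(z_y)_{y\in\T}$ that preserve $\mu$, commute with each other, and satisfy
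\[
Tz_y=z_yT,\qquad Tg_t=z_tg_tT .
\]
The affine system $(\T^d,T)$ is sheared: let $g_t$ add $t$ to $x_{d-1}$, and let $z_y$ add $y$ to $x_d$.

\begin{proposition}\label{pr:shear}
An ergodic nilsystem that is not a rotation has a sheared nilsystem as a topological factor.
\end{proposition}

\begin{proof}
We may assume that $G$ is generated by $\tau$ and the identity component $G^0$. Passing to the maximal $2$-step factor, which is not a rotation, we may assume that $G$ is $2$-step nilpotent (see \cite[\S2.2, \S3.1]{HKM}). We may also assume that $G$ acts faithfully. The commutator subgroup $G_2$ is central and $G_2\cap\Gamma$ is cocompact in it. By faithfulness, $G_2$ is compact and acts freely.

If $\tau$ commuted with $G^0$, it would be central. Then $T$ would be an isometry for the quotient of a right-invariant metric, hence a rotation. So there is a one-parameter subgroup $(g_t)$ for which the homomorphism $t\mapsto[\tau,g_t]\in G_2$ is nontrivial. After rescaling $t$, some character $\chi$ of $G_2$ satisfies $\chi([\tau,g_t])=e(t)$. The quotient of $X$ by $\ker\chi$ is sheared, with circle $G_2/\ker\chi$.
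\end{proof}

We shall also need to cut the orbits of the rotation by $\alpha$ into blocks, at all scales. Let $q_{-1}=0$, $q_0=1$ and $q_{i+1}=a_{i+1}q_i+q_{i-1}$. List in lexicographic order the pairs $(i,\ell)$ of nonnegative integers with $2^\ell\le a_{i+1}$. If the pair of rank $k\ge0$ is $(i,\ell)$, put
\[
n_k=2^\ell q_i,\qquad\gamma_k=\min(2^\ell,\ 2^{-\ell}a_{i+1})\ge1 .
\]
Then $n_0=1$, and the definitions together with $q_{i+2}\ge2q_i$ give
\begin{equation}\label{eq:scales}
n_k\le n_{k+1}\le2n_k,\qquad n_{k+3}\ge2n_k,\qquad \gamma_l/\gamma_k\le n_l/n_k\quad(l\ge k).
\end{equation}
Given sets $I_k\subset\T$ and a point $s\in\T$, the \emph{markers of level $k$} are the integers $j$ with $s+j\alpha\in I_k$. A \emph{block of level $k$} is an interval $[b,b')$ between two consecutive such markers.

\begin{proposition}\label{pr:blocks}
There are finite unions of intervals $\T=I_0\supset I_1\supset\cdots$ with the following properties.
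\begin{enumerate}[1)]
\item Blocks of level $k$ have length between $n_k$ and $4n_k$.
\item Each block $[b,b')$ of level $k$ has one of at most $8$ \emph{types}, which is a measurable function of $s+b\alpha$. The type determines the length of the block and, if $k\ge1$, the sequence of types of the blocks of level $k-1$ that it contains.
\item The set $I_k$ is covered by at most $\gamma_k$ intervals of length $1/n_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p_i/q_i$ be the convergents of $\alpha$, and put $\theta_i=|q_i\alpha-p_i|$, so that $\theta_{i-1}\le1/q_i$. We use a case of the three gap theorem \cite{Sla}. For $i\ge1$, the first return time to a half-open interval of length $\theta_{i-1}$ equals $q_i+q_{i-1}$ on a half-open subinterval of length $\theta_i$, and equals $q_i$ on the rest.

Put $J_0=\T$ and $J_1=[0,\alpha)$. For $i\ge1$, let $J_{i+1}$ be the subinterval of $J_i$ on which the return time is $q_i+q_{i-1}$. The visits to $J_i$ cut an orbit into \emph{$i$-blocks}. Call an $i$-block \emph{long} if it starts in $J_{i+1}$, and \emph{short} otherwise; the lengths are $q_i+q_{i-1}$ and $q_i$. An $(i+1)$-block is a long $i$-block followed by short ones. By comparing lengths, it contains $a_{i+1}$ of the $i$-blocks if it is short, and $a_{i+1}+1$ if it is long.

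At level $(i,0)$ we use the $i$-blocks, with the two types long and short. Now let $\ell\ge1$. Inside each $(i+1)$-block, number the $i$-blocks from $0$. The markers of level $(i,\ell)$ are the starting points of those whose number $h$ satisfies
\[
2^\ell\mid h\quad\text{and}\quad h+2^\ell\le a_{i+1}.
\]
These sets of markers are nested. Each block of level $(i,\ell)$ consists of between $2^\ell$ and $2^{\ell+1}$ of the $i$-blocks, which gives 1). Its type records whether it is first in its $(i+1)$-block, whether it is last, and whether that $(i+1)$-block is long. A block that is not last consists of exactly $2^\ell$ of the $i$-blocks and is cut in the middle at the level below. A last block has a known position. This gives 2).

Finally, $I_k\subset J_i$, so $2^\ell$ intervals of length $1/n_k$ cover $I_k$. If $\ell\ge1$, then $I_k$ is also a union of at most $2^{-\ell}a_{i+1}$ translates of $J_{i+1}$, each of length $\theta_i\le1/n_k$. This gives 3).
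\end{proof}

\section{Proof of Theorem \ref{th:1}}\label{se:pr1}

Let $\pi\colon(Y,\lambda)\to(X,\mu)$ be the factor map. For a topological factor any invariant probability $\lambda$ will do, by unique ergodicity. By Proposition \ref{pr:shear} we may assume that $X$ is sheared. We call part 2) of the theorem the \emph{affine case}. For part 1) we put $d=2$ and $c=1$. In this section, the constants implied by $\lesssim$ do not depend on the scale $n$, and entropies are in base $2$.

Let $t_0\le1/2$ be a power of $2$, to be chosen below. Equip $\Omega=Y\times[0,t_0)\times\T$ with the product probability $\PP$ and with the invertible measure-preserving map $S$ that shifts $\omega\in Y$ and sends $(t,y)$ to $(t,y+t)$. Put
\[
x=g_{-t}z_{-y}\pi(\omega).
\]
Then $x\circ S=Tx$, the law of $x$ is $\mu$, and $x$ is independent of $(t,y)$. For a dyadic number $r\le1$, that is, a power of $2$, let $[v]_r$ be the dyadic interval or arc of length $r$ that contains $v$.

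The first lemma says that a slowly varying correction cannot make the phase $y$ concentrate.

\begin{lemma}\label{le:entropy}
Let $n\ge1/t_0$ and $\Delta\le1$ be powers of $2$. Let $\Phi$ be a real random variable such that
\begin{equation}\label{eq:slow}
\EE\,\big|\Phi\circ S^{2^\ell n}-\Phi\big|\le(1+\ell)^2\Delta\qquad\text{for all }\ell\ge0 .
\end{equation}
Then $\Theta=y+\Phi\in\T$ satisfies $H\big([\Theta]_\Delta\mid x,[nt]_\Delta\big)\ge\log_2(1/\Delta)-C$, for an absolute constant $C$.
\end{lemma}

\begin{proof}
Put $U=nt$ and $\Delta=2^{-I}$. For dyadic $s\le1$, let $\CC_s$ be the $\sigma$-algebra generated by $x$ and $[U]_s$. It is $S$-invariant, and given $\CC_s$ the variable $U$ is uniform on $[U]_s$. Put
\[
\dd(s,r)=\log_2(1/r)-H\big([\Theta]_r\mid\CC_s\big),\qquad r_i=2^i\Delta,\qquad s_i=2^{-i^9}\Delta .
\]
The quantity $\dd(s,r)$ is nonincreasing in $s$. We shall prove that, for $i\le I$ larger than an absolute constant,
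\begin{equation}\label{eq:step}
\dd(s_i,r_i)\le1\quad\Longrightarrow\quad\dd(s_{i-1},r_{i-1})\le\dd(s_i,r_i)+O(i^{-2}).
\end{equation}
Since $\dd(s_I,r_I)=0$, it follows by descending induction that $\dd(s_{i_0},r_{i_0})\le1$ for an absolute constant $i_0$, provided $I\ge i_0$. Then $\dd(\Delta,\Delta)\le i_0+1$. This last bound is trivial if $I<i_0$, so the lemma follows from \eqref{eq:step}.

\medskip
\textbf{Choice of a scale.}
Let $w=[\Theta]_\Delta$. For $s_i\le s\le s_{i-1}$, the entropy $H(w\mid\CC_s)$ is monotone in $s$. It is at most $I$, and at least $H([\Theta]_{r_i}\mid\CC_{s_i})\ge I-i-1$. As $s_{i-1}/s_i\ge2^{i^8}$, there are dyadic numbers $s$ and $s'=2^{-i}s$ in this range with
\[
H(w\mid\CC_s)-H(w\mid\CC_{s'})\le(i+1)i^{-7}.
\]
The left side is the mutual information of $w$ and $[U]_{s'}$ given $\CC_s$. By Pinsker's inequality, the law of $[U]_{s'}$ given $(\CC_s,w)$ is at mean total variation distance $O(i^{-3})$ from the uniform law. On an enlarged probability space we can therefore find a variable $U^*$ that is uniform on $[U]_s$ given $(\CC_s,w)$, and that satisfies $|U^*-U|\le s'$ outside an event of probability $O(i^{-3})$.

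\medskip
\textbf{Shearing.}
Put $K=2^{\lfloor i/2\rfloor}$ and $L=Kr_i/s$. Then $L=2^\ell$ with $0\le\ell=O(i^9)$. Let $\theta$ be the left endpoint of $w$, and put
\[
\Theta'=\Theta\circ S^{Ln}=\Theta+LU+(\Phi\circ S^{Ln}-\Phi),\qquad\Theta^*=\theta+LU^*.
\]
Both $|\Theta-\theta|$ and $Ls'$ are at most $2^{-i/2}r_i$. By \eqref{eq:slow} and Markov's inequality, so is $|\Phi\circ S^{Ln}-\Phi|$, outside an event of probability $O(i^{18}2^{-i/2})$. Given $(\CC_s,w)$, the real lift $\theta+LU^*$ is uniform on an interval of length $Kr_i$. It thus lies within $3\cdot2^{-i/2}r_i$ of a multiple of $r_{i-1}$ with probability $O(2^{-i/2})$. Hence
\[
\eta=\PP\big([\Theta']_{r_{i-1}}\neq[\Theta^*]_{r_{i-1}}\big)=O(i^{-3}).
\]

\textbf{The next binary digit is almost fair.}
An interval of length $Kr_i$ contains at least $K-1$ dyadic intervals of length $r_i$. On each of them, the lift of $\Theta^*$ falls in the two halves with equal probability. Since conditioning decreases entropy,
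\[
H\big([\Theta^*]_{r_{i-1}}\mid[\Theta^*]_{r_i},\CC_s\big)\ge1-1/K .
\]
Condition further on whether $[\Theta']_{r_{i-1}}=[\Theta^*]_{r_{i-1}}$. This costs at most the binary entropy $h(\eta)$, and the event of disagreement contributes at most $\eta$. Therefore
\[
H\big([\Theta']_{r_{i-1}}\mid[\Theta']_{r_i},\CC_s\big)\ge1-1/K-h(\eta)-\eta\ge1-O(i^{-2}).
\]
As $\CC_s$ is $S$-invariant, we may replace $\Theta'$ by $\Theta$. This reads $\dd(s,r_{i-1})\le\dd(s,r_i)+O(i^{-2})$, and monotonicity in $s$ gives \eqref{eq:step}.
\end{proof}

We now use the symbols to approximate the phase. Since the circle acts freely on the compact space $X$, there are finitely many continuous functions $F_i$ with $F_i(z_yx)=e(y)F_i(x)$ and $\sum|F_i|^2=1$. In the affine case we take the single function $e(x_d)$. If $t_0$ is small, then
\[
e(-y)\sum_iF_i(\pi\omega)\overline{F_i(x)}=\sum_iF_i(g_tx)\overline{F_i(x)}
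\]
is uniformly close to $1$. Approximate $F_i\circ\pi$ by a function $f_i$ of the symbols $\omega_{-m},\dots,\omega_m$, in $L^2(\lambda)$, or uniformly if $\pi$ is continuous. Normalising $\sum f_i(\omega)\overline{F_i(x)}$ gives a function $a$ of modulus $1$ that depends only on $x$ and on these symbols. Put $u=a\,e(-y)$. In the affine case, $u=f(\omega)e(-(\pi\omega)_d)$ with $|f|=1$. We are in one of three situations.
\begin{itemize}
\item[(M)] The factor is measurable. We arrange that $\|u-1\|_{L^2}\le\varepsilon/2$, where $\varepsilon>0$ is small in terms of $d$.
\item[(C)] The factor is topological. We arrange that $u=e(E)$ with $|E|\le2^{-d-2}$.
\item[(B)] The subshift comes from an exchange of bounded pieces. Here we take $f=1$ instead. Let $\zeta(\omega)\in D$ be the point with itinerary $\omega$. Then $u=e(E)$, where $E=-\zeta_d$ is bounded.
\end{itemize}

Write $u_j=u\circ S^j$ and $E_j=E\circ S^j$, and use a tilde for the values at a second point of $\Omega$. Call two points \emph{$N$-related} if their symbols agree on $[-m,N+m)$ and, outside the affine case, $x=\tilde x$. For such points and $0\le j<N$,
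\begin{equation}\label{eq:poly}
\tilde u_j=u_j\,e(P(j)),\qquad
P(j)\equiv\begin{cases}(y-\tilde y)+j(t-\tilde t)&\text{if }x=\tilde x,\\ (T^j\pi\omega)_d-(T^j\pi\tilde\omega)_d&\text{in the affine case,}\end{cases}
\end{equation}
where $P$ is a real polynomial of degree less than $d$ and congruences are modulo $1$.

In situations (C) and (B) we can take $P(j)=\tilde E_j-E_j$. Indeed, in (C) the $d$-th differences of this sequence are integers of modulus less than $1$, so they vanish. In (B) the two points follow the same pieces, so $R^j\zeta-R^j\tilde\zeta=A^j(\zeta-\tilde\zeta)$.

\begin{proposition}\label{pr:phase}
Let $\kappa=2$ in situation \textup{(M)} and $\kappa=1$ otherwise. There are powers of two $\Delta_k$ with $\sum\Delta_k^\kappa<\infty$ and the following property. For large $k$, put $n=2^k$ and $\Delta=\Delta_k$. There are a real variable $\Phi$ satisfying \eqref{eq:slow} and an event $\Omega'$ of probability at least $1/2$ such that, for any two $2dn$-related points of $\Omega'$, the polynomial $P$ can be chosen with
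\begin{equation}\label{eq:local}
|P(j)-(\tilde\Phi-\Phi)|\lesssim\Delta\qquad(0\le j<n).
\end{equation}
\end{proposition}

\begin{proof}
In each case we define $\Phi$ and numbers $\delta_k\ge0$ such that $\sum\delta_k^\kappa<\infty$ and
\begin{equation}\label{eq:LP}
\big(\EE|\Phi\circ S^{2^\ell n}-\Phi|\big)^\kappa\lesssim\delta_k^\kappa+\dots+\delta_{k+\ell}^\kappa .
\end{equation}
We then let $\Delta_k$ be the least power of $2$ with
\[
\Delta_k^\kappa\ge C_0\Big(2^{-k}+\sum_{\ell\ge0}(1+\ell)^{-2}\delta_{k+\ell}^\kappa\Big),
\]
where $C_0$ is a large constant. This ensures $\sum\Delta_k^\kappa<\infty$ and \eqref{eq:slow}.

\medskip
\textbf{Situations (C) and (B).}
Put $M_N=\max_{0\le j<N}E_j$, and take
\[
\Phi=M_n,\qquad\delta_k=\EE(M_{2^{k+1}}-M_{2^k}).
\]
The sum $\sum\delta_k$ telescopes, and it is finite because $E$ is bounded. If $0\le j\le N-n$, then $\Phi$ and $\Phi\circ S^j$ have the same mean and are both at most $M_N$. Hence $\EE|\Phi\circ S^j-\Phi|\le2\EE(M_N-M_n)$, which gives \eqref{eq:LP}.

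Write $\Phi_h=\Phi\circ S^{2hn}$. By the same inequality and Markov's, for a suitable constant $C_1$ the event
\[
\Omega'=\{|\Phi_h-\Phi|\le C_1\Delta\text{ for }0\le h<d\}
\]
has probability at least $1/2$. Take two related points of $\Omega'$, and $P(j)=\tilde E_j-E_j$. The number $\tilde\Phi_h-\Phi_h$ lies between the minimum and the maximum of $P$ on $[2hn,(2h+1)n]$, so $P$ takes this value on that interval. Thus $P-(\tilde\Phi-\Phi)$ is $O(\Delta)$ at $d$ points of $[0,2dn]$ that are at least $n$ apart. Lagrange interpolation gives \eqref{eq:local}.

\medskip
\textbf{Situation (M).}
Let $\|\cdot\|$ be the normalised $\ell^2$ norm on $\{0,\dots,n-1\}$. On polynomials of degree less than $d$ it is equivalent to the maximum norm, and it dominates the total variation, with constants that depend only on $d$. Let $\bar u$ be the mean of the vector $\mathbf u=(u_0,\dots,u_{n-1})$. Let $W$ be the norm of the orthogonal projection of $\mathbf u$ on the polynomials of degree less than $d$ with mean zero. Take $\Phi=\psi(\bar u)$, where $\psi\colon\mathbb C\to\R$ is a fixed Lipschitz function equal to $\arg(v)/2\pi$ on the disc $|v-1|\le1/2$.

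Let $\sigma$ be the spectral measure of $u$, on $[-1/2,1/2]$, and put
\[
\delta_k^2=\int\min\big(2^k|\xi|,\ (2^k|\xi|)^{-1}\big)^2\,d\sigma(\xi).
\]
Then $\sum\delta_k^2<\infty$. We have
\[
\EE|\bar u\circ S^{2^\ell n}-\bar u|^2\lesssim\int\min(1,2^\ell n|\xi|)^2\min\big(1,(n|\xi|)^{-1}\big)^2d\sigma(\xi)\lesssim\delta_k^2+\dots+\delta_{k+\ell}^2,
\]
which gives \eqref{eq:LP}. If $Q$ is a polynomial of degree less than $d$, of mean zero and norm $1$, then
\[
\Big|\frac1n\sum_{j<n}Q(j)e(j\xi)\Big|\lesssim\min\big(n|\xi|,(n|\xi|)^{-1}\big),
\]
by the vanishing of the mean and by summation by parts. So $\EE W^2\lesssim\delta_k^2$, and $\EE W^2\le\Delta^2$ if $C_0$ is large. The event
\[
\Omega'=\{\|\mathbf u-1\|\le\varepsilon,\ W\le2\Delta\}
\]
then has probability at least $1/2$.

Take two related points of $\Omega'$. In the rest of the proof the constants depend only on $d$. By \eqref{eq:poly}, $\|e(P)-1\|\le2\varepsilon$. Fix $j\in[0,n)$ and consider the identity
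\[
P(j)=-\sum_{i=1}^d(-1)^i\binom di P(j+ih).
\]
Average over $1\le|h|\le n/2d$, with the sign of $h$ chosen so that all the points stay in $[0,n)$. This shows that $P(j)$ is within $O(\varepsilon)$ of an integer, for every $j$. The signed distances to these integers have $d$-th differences that are small integers, so they form a polynomial of degree less than $d$. We may therefore assume that $\max|P|\lesssim\varepsilon$.

Write $P=P_0+Q$, with $P_0$ constant and $Q$ of mean zero. Then
\[
e(-P_0)\tilde{\mathbf u}-\mathbf u=\mathbf u\,(e(Q)-1)=2\pi iQ+\mathbf v,\qquad\|\mathbf v\|\lesssim\varepsilon\|Q\|.
\]
Projecting on the polynomials of mean zero gives $\|Q\|\le W+\tilde W\le4\Delta$, as $\varepsilon$ is small. Hence $\max|Q|\lesssim\Delta$. The mean of $\tilde{\mathbf u}$ is then $e(P_0)\bar u+O(\Delta)$, so $\tilde\Phi-\Phi=P_0+O(\Delta)$. This is \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
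Take $k$ large, and $n$, $\Delta$, $\Phi$, $\Omega'$ as in Proposition \ref{pr:phase}. Put $\Theta=y+\Phi$, and let $w$ be the word read in $\omega$ on $[-m,2dn+m)$. By \eqref{eq:local}, the finite differences of $P$ satisfy
\begin{equation}\label{eq:diff}
|\nabla^iP(0)|\lesssim\Delta n^{-i}\qquad(1\le i<d).
\end{equation}
Consider two points of $\Omega'$ with the same $w$ and the same $x$. By \eqref{eq:poly}, \eqref{eq:local} and \eqref{eq:diff}, their values of $nt$ differ by $O(\Delta)$, and so do their values of $\Theta$. Call $([nt]_\Delta,[\Theta]_\Delta)$ the \emph{box} of a point. There are $nt_0/\Delta^2$ boxes.

Let $N(x)$ be the number of words $w$ that occur on $\Omega'$ with positive conditional probability given $x$. Let $\mathcal B(x)$ be the set of boxes that do so. We have just seen that $|\mathcal B(x)|\lesssim N(x)$.

Let $\mathbb Q$ be the product of $\mu$ and the uniform measure on boxes. By Lemma \ref{le:entropy}, the law of the pair ($x$, box) has relative entropy at most $C$ with respect to $\mathbb Q$. This law gives mass at least $1/2$ to the set $\mathcal B=\{(x,B):B\in\mathcal B(x)\}$. The relative entropy is therefore at least $\frac12\log_2(1/\mathbb Q(\mathcal B))-1$, so $\mathbb Q(\mathcal B)\ge2^{-2C-2}$. It follows that
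\begin{equation}\label{eq:count}
\int N\,d\mu\gtrsim n/\Delta^2 .
\end{equation}

On the other hand, we claim that
\begin{equation}\label{eq:upper}
\int N\,d\mu\lesssim p(2dn+2m)\,\Delta^{d-2}\,n^{1-c}.
\end{equation}
This is trivial if $d=2$. In the affine case, any two points of $\Omega'$ with the same word are related. For $2\le i<d$ we have $\nabla^iP(0)\equiv x_{d-i}-\tilde x_{d-i}$, because $x$ and $\pi\omega$ share their first $d-2$ coordinates. By \eqref{eq:diff}, a given word contributes to $N(x)$ only on a set of measure $\lesssim\prod_{i=2}^{d-1}\Delta n^{-i}$. This proves \eqref{eq:upper}.

Comparing \eqref{eq:count} with \eqref{eq:upper} gives $p(2^{k+h})\gtrsim2^{kc}\Delta_k^{-d}$ for a fixed integer $h$. Thus $\sum_k(2^{kc}/p(2^k))^{\kappa/d}<\infty$. Since $p$ is nondecreasing, this is part 2). With $d=2$ and $c=1$, it is part 1).
\end{proof}

\section{Proof of Theorem \ref{th:2}}\label{se:pr2}

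In both parts, a) and b) each imply c) by Theorem \ref{th:1}. So let $\kappa\in\{1,2\}$ and assume that $\sum n^{-1}g(n)^{-\kappa/d}<\infty$. In this section the constants implied by $\lesssim$ depend only on $d$.

We apply Proposition \ref{pr:blocks} to the first coordinate, which gives each $x\in\T^d$ its markers and blocks. Let $X_k$ be the set of $x$ with $x_1\in I_k$. With $n_{-1}=1$, put
\[
\delta_k=\varepsilon\big(\gamma_k/g(n_{k-1})\big)^{1/d}.
\]
For $i\ge1$, the levels $(i,\ell)$ together contribute $\lesssim\varepsilon^\kappa\sqrt{a_{i+1}}\,g(q_{i-1})^{-\kappa/d}$ to $\sum\delta_k^\kappa$. The sequence $g(q_{i-1})^{-\kappa/d}$ is nonincreasing, and it is summable because $q_{i+2}\ge2q_i$. By \eqref{eq:arith} and summation by parts, $\sum\delta_k^\kappa$ is finite. We choose $\varepsilon>0$ so that this sum is small in terms of $d$; in particular $\delta_k\le1$. By \eqref{eq:scales}, $\delta_l\le\delta_k(n_l/n_k)^{1/2}$ for $l\ge k$, whence
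\begin{equation}\label{eq:geom}
\sum_{l\ge k}\frac{n_k}{n_l}\,\delta_l\lesssim\delta_k .
\end{equation}

For $v\in\R^d$ put $\|v\|_k=\max_in_k^{d-i}|v_i|$. These norms are nondecreasing in $k$, and $\|A^jv\|_k\lesssim\|v\|_k$ whenever $|j|\lesssim n_k$.

Put $m_{k,i}=\lceil n_k^{d-i}/\delta_k\rceil$ and $\Lambda_k=\prod_im_{k,i}^{-1}\Z$. Given parameters $\xi_k\in[0,1)^d$, define $r_k\colon\T^d\to\R^d$ by
\[
r_k(z)_i=\frac{\lfloor m_{k,i}z_i+\xi_{k,i}\rfloor}{m_{k,i}}-z_i .
\]
Then $z+r_k(z)\in\Lambda_k/\Z^d$ and $\|r_k(z)\|_k\le\delta_k$. For fixed $z$ and uniform $\xi_k$, the mean of $r_k(z)$ is zero.

We extend a function $\rho\colon X_k\to\R^d$ to $\T^d$ by interpolation. If $[b,b')$ is the block of level $k$ of $x$ that contains $0$, put
\[
\Pi_k\rho(x)=\frac{b'}{b'-b}\,A^{-b}\rho(T^bx)+\frac{-b}{b'-b}\,A^{-b'}\rho(T^{b'}x).
\]
Thus $\Pi_k\rho=\rho$ on $X_k$, and $j\mapsto A^{-j}\Pi_k\rho(T^jx)$ is affine between consecutive markers of level $k$. The theorem will follow from two propositions.

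\begin{proposition}\label{pr:errors}
For a suitable choice of the parameters $(\xi_k)$, there are measurable functions $E_k\colon\T^d\to\R^d$, $k\ge0$, with the following properties on an invariant set of full measure.
\begin{enumerate}[1)]
\item $E_k=E_{k+1}+\Pi_k\rho_k$, where $\rho_k(x)=r_k(x+E_{k+1}(x))$ for $x\in X_k$. Moreover $E_k=\Pi_k(E_k|_{X_k})$.
\item The first coordinate of $E_k$ has modulus $\lesssim1/n_k$. For each block $[b,b')$ of level $k$, the \emph{defect}
\[
M=E_k(T^{b'}x)-A^{b'-b}E_k(T^bx)
\]
satisfies $\|M\|_k\lesssim\delta_k$.
\item $\int|E_0|^2\lesssim\sum\delta_k^2$ and $|E_0|\lesssim\sum\delta_k$.
\end{enumerate}
\end{proposition}

The \emph{label} of a block $[b,b')$ of level $k$ is the triple formed by its type, the point $\nu=T^bx+E_k(T^bx)$ of $\Lambda_k/\Z^d$, and its defect $M$. Blocks of level $0$ have length $1$, so their labels give a coding of the orbit of $x$.

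\begin{proposition}\label{pr:count}
There are finitely many labels of level $0$, and the resulting coding has complexity $O(n^cg(n))$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{pr:errors}]
Let the $\xi_k$ be independent and uniform. For each $K$ put $E^K_{K+1}=0$, and define by descending induction
\[
\rho^K_k(x)=r_k\big(x+E^K_{k+1}(x)\big)\quad(x\in X_k),\qquad E^K_k=E^K_{k+1}+\Pi_k\rho^K_k .
\]

\textbf{Estimates for fixed $K$.}
We have $E^K_k=\sum_{l=k}^K\Pi_l\rho^K_l$ and $\|\Pi_l\rho_l^K\|_l\lesssim\delta_l$. The markers are nested, so $E_k^K=\Pi_k(E_k^K|_{X_k})$. The first coordinate of $E_k^K$ has modulus $\lesssim\sum_{l\ge k}\delta_l/n_l\lesssim1/n_k$, and $|E^K_0|\lesssim\sum\delta_l$.

Let $[b,b')$ be a block of level $k$, contained in the block $[h,h')$ of level $l\ge k$. The term $\Pi_l\rho_l^K$ contributes to its defect the vector
\[
\frac{b'-b}{h'-h}\Big(A^{b'-h'}\rho^K_l(T^{h'}x)-A^{b'-h}\rho^K_l(T^hx)\Big),
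\]
whose norm $\|\cdot\|_k$ is $\lesssim\delta_ln_k/n_l$. By \eqref{eq:geom}, the defect has norm $\lesssim\delta_k$.

Fix $x$. The vector $\Pi_l\rho^K_l(x)$ depends only on $\xi_l,\dots,\xi_K$, and its mean with respect to $\xi_l$ is zero. These vectors are therefore orthogonal in $L^2$, coordinate by coordinate, and
\begin{equation}\label{eq:mart}
\EE\,\|E^K_k(x)\|_k^2\lesssim\sum_{l\ge k}\delta_l^2 .
\end{equation}

\textbf{The approximations stabilise.}
Let $K<K'$ and $V_k=E^{K'}_k-E^K_k$. Let $v_k\in\R^d$ be the vector with coordinates $\sup_x\EE|V_k(x)_i|$, and put $\eta_K^2=\sum_{l>K}\delta_l^2$. By \eqref{eq:mart}, $\|v_{K+1}\|_K\lesssim\eta_K$.

For real numbers $s\ge s'$ and a uniform $\xi\in[0,1)$, the difference $\lfloor s+\xi\rfloor-\lfloor s'+\xi\rfloor$ is nonnegative and has mean $s-s'$. Both constructions round with the same $\xi_k$. Hence, for $k\le K$ and $x\in X_k$,
\[
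\EE|V_k(x)_i|=\EE|V_{k+1}(x)_i|.
\]
Let $B$ be the lower triangular matrix with all entries on and below the diagonal equal to $1$. The entries of $A^j$ are bounded in modulus by those of $B^{|j|}$. Since $V_k=\Pi_k(V_k|_{X_k})$, we obtain $v_k\le B^{4n_k}v_{k+1}$ coordinatewise. By \eqref{eq:scales}, $\sum_{l\le K}n_l\lesssim n_K$. The powers $B^j$ with $j\lesssim n_K$ are bounded for $\|\cdot\|_K$, so $\|v_k\|_K\lesssim\eta_K$ for all $k\le K$.

For $x\in X_k$, the vector $V_k(x)$ lies in the lattice $\Lambda_k$. Therefore
\[
\PP\big(V_k(x)\ne0\big)\lesssim\eta_K\max_im_{k,i}.
\]
Choose $K_1<K_2<\cdots$ with $\sum\eta_{K_j}<\infty$. By the Borel--Cantelli lemma, for almost every $(x,\xi)$ and every $k$, the sequence $(E_k^{K_j})_j$ is eventually constant at each marker of level $k$ on the orbit of $x$. By interpolation, it is eventually constant at every point of the orbit. Let $E_k$ be the limit.

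The identities and pointwise bounds above each involve finitely many points, so they pass to the limit. By \eqref{eq:mart} and Fatou's lemma, $\EE\int|E_0|^2\lesssim\sum\delta_l^2$. Fubini's theorem and Markov's inequality then provide a value of $\xi$ for which 1), 2) and 3) all hold.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:count}]
Let $[b,b')$ be a block of level $k$, whose label has entries $\nu$ and $M$. Since $E_k=\Pi_k(E_k|_{X_k})$, we have in $\T^d$
\begin{equation}\label{eq:nominal}
T^jx+E_k(T^jx)=T^{j-b}\nu+\frac{j-b}{b'-b}\,A^{j-b'}M\qquad(b\le j\le b').
\end{equation}

\textbf{A label determines the labels below it.}
Let $k\ge1$. The type determines the types and positions of the blocks $[j,j')$ of level $k-1$ inside $[b,b')$. By \eqref{eq:nominal}, the label determines $\rho_{k-1}(T^jx)$ and $\rho_{k-1}(T^{j'}x)$, and hence the point $\nu$ of $[j,j')$. The defect of $[j,j')$ is also determined, since it equals
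\[
\frac{j'-j}{b'-b}\,A^{j'-b'}M+\rho_{k-1}(T^{j'}x)-A^{j'-j}\rho_{k-1}(T^jx).
\]
By induction, the label of a block determines all the labels of level $0$ inside it.

\medskip
\textbf{There are few labels.}
The first coordinate of $\nu$ is at distance $\lesssim1/n_k$ from $I_k$, and $m_{k,1}\ge n_k$. By Proposition \ref{pr:blocks}, the number of possible points $\nu$ is
\[
\lesssim\frac{\gamma_k}{n_k}\prod_im_{k,i}\lesssim\gamma_k\,n_k^{c-1}\,\delta_k^{-d}.
\]
With $j=b'$, formula \eqref{eq:nominal} says that the point $\nu$ of the next block is $T^{b'-b}\nu+M$. So, given the type and $\nu$, the defect $M$ lies in a fixed coset of $\Lambda_k$. As $|M_i|\lesssim1/m_{k,i}$, it has a bounded number of possible values. The same formula now shows that a label has a bounded number of possible successors. The number of pairs of consecutive labels of level $k$ is thus $\lesssim\gamma_kn_k^{c-1}\delta_k^{-d}$.

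Let $n_{k-1}\le n\le n_k$. A word of length $n$ lies within two consecutive blocks of level $k$. It is determined by their labels and by its starting position, for which there are at most $4n_k$ choices. Hence
\[
p(n)\lesssim\gamma_kn_k^c\delta_k^{-d}=\varepsilon^{-d}n_k^c\,g(n_{k-1})\lesssim\varepsilon^{-d}n^cg(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Write $E=E_0$ and $\nu(x)=x+E(x)$. By Proposition \ref{pr:errors} and the choice of $\varepsilon$, we have $\int|E|<1/10$. If $\kappa=1$, we also have $|E|\le2^{-d-2}$.

\medskip
\textbf{The coding determines the point.}
The forward sequence of labels gives $\nu(T^jx)$ for all $j\ge0$. The quantity $(T^jx)_i-x_i$ depends only on $j$ and $x_1,\dots,x_{i-1}$. By the ergodic theorem, for almost every $x$,
\[
\frac1N\sum_{j<N}e\Big(\nu(T^jx)_i-\big((T^jx)_i-x_i\big)\Big)\longrightarrow e(x_i)\int e\big(E(z)_i\big)\,dz .
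\]
The integral is within $2\pi/10$ of $1$, so it is not zero. We thus recover $x_1,\dots,x_d$ one after the other.

\medskip
\textbf{The coding comes from an exchange of pieces.}
Let $\hat\nu(x)\in[0,1)^d$ be the lift of $\nu(x)$, and put $\zeta(x)=\hat\nu(x)-E(x)$. Then $\zeta$ is a measurable section of the projection $\R^d\to\T^d$, so its image $D$ is a fundamental domain. If $M$ is the defect of the block $[0,1)$, the integer vector
\[
T\zeta(x)-\zeta(Tx)=T\hat\nu(x)+M-\hat\nu(Tx)
\]
depends only on the label of that block, by \eqref{eq:nominal}. The images under $\zeta$ of the sets on which this label is constant therefore form an exchange of pieces. It is conjugate to $T$ by the previous step, and its complexity is $O(n^cg(n))$ by Proposition \ref{pr:count}. This proves 1a), and hence 1b). If $\kappa=1$, then $E$ is bounded, so the pieces are bounded. This proves 2a).

\medskip
\textbf{A topological factor map.}
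Let $\kappa=1$, and let $Y$ be a minimal subshift contained in the subshift of this exchange. For $\omega\in Y$, let $\nu_j$ be the point $\nu$ in the label $\omega_j$. Put
\[
J(\omega)=\big\{x\in\T^d:\ \operatorname{dist}(T^jx,\nu_j)\le2^{-d-2}\text{ for all }j\in\Z\big\},
\]
where the distance comes from the maximum norm. By compactness, $J(\omega)$ is nonempty. The set-valued map $J$ has closed graph and intertwines the shift with $T$.

Let $x,x'\in J(\omega)$. Modulo $1$, the sequence $(T^jx)_d-(T^jx')_d$ is a polynomial of degree less than $d$, and it stays within $2^{-d-1}$ of $0$. Its small real lift has vanishing $d$-th differences and is bounded, so it is constant. Taking finite differences shows that $x$ and $x'$ agree except in the last coordinate. Hence $J(\omega)$ is an intersection of short arcs in that coordinate, and is itself an arc, possibly a point.

The length of $J(\omega)$ is shift-invariant and upper semicontinuous, so it is constant by minimality. As the graph of $J$ is closed, the midpoint of $J(\omega)$ then depends continuously on $\omega$. This midpoint intertwines the shift with $T$, and it is onto because $T$ is minimal. This proves 2b).
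\end{proof}

\begin{remark}
Theorem \ref{th:2} gives the exact threshold for the maps $T$ that satisfy \eqref{eq:arith}. For the other angles, and for other nilsystems such as Heisenberg nilrotations, we obtain only the lower bounds of Theorem \ref{th:1}. We do not claim that they are attained by each such system.
\end{remark}

\end{document}
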